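\documentclass{amsart}
\usepackage{bm,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{N}}
\newcommand{\bS}[2]{\bm{\Sigma}^{#1}_{#2}}
\newcommand{\bP}[2]{\bm{\Pi}^{#1}_{#2}}
\newcommand{\bD}[2]{\bm{\Delta}^{#1}_{#2}}
\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\atr}{\mathsf{ATR}_0}
\newcommand{\pca}[1]{\bP{1}{#1}\text{-}\mathsf{CA}_0}
\newcommand{\dca}{\bD{1}{3}\text{-}\mathsf{CA}_0}
\newcommand{\LL}[1]{\mathsf{LL}^{#1}_{\bS{0}{1}}}
\newcommand{\GP}[1]{\mathsf{GP}^{#1}_{\bS{0}{1}}}
\newcommand{\Det}[1]{(\bS{0}{2})_{#1}\text{-}\mathsf{DET}}
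\newcommand{\LU}{\mathsf{LU}}
\newcommand{\Sel}{\mathsf{Sel}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{S}}
\newcommand{\cat}{{}^{\smallfrown}}
\newcommand{\upto}{{\upharpoonright}}
\newcommand{\emp}{\langle\rangle}

\title{The Iterated Laver Partition Theorem and Determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pure decision for the $n$-step iteration of Laver forcing is a partition theorem for subsets of the $n$-th power of Baire space. We determine its strength in reverse mathematics. For every $n\geq 2$, its restriction to open sets is equivalent over $\rca$ to determinacy for level $n-1$ of the difference hierarchy over $\bS{0}{2}$. Over $\pca{2}$, the statement for all $n$ is equivalent to $\Pi^1_3$ reflection and to Rabin's decidability theorem, so it is not provable even in $\dca$. The proof exchanges each Laver coordinate for one priority in a parity game.
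\end{abstract}

\maketitle

\section{Introduction}

Laver \cite{Laver76} proved the consistency of Borel's conjecture by iterating a forcing whose conditions are trees. For us a \emph{Laver tree} is a nonempty tree $T\subseteq\N^{<\N}$ in which every node has infinitely many immediate successors; thus stems are always empty. The Laver Partition Theorem says that each Borel subset of the Baire space $\B=\N^\N$ either contains or is disjoint from the body $[T]$ of such a tree. In the language of forcing, this is the pure decision property.

Marcone and Osso \cite{MO} began the reverse mathematics of this theorem. They observe that it follows from the Galvin-Prikry theorem as well as from determinacy, and they ask how much of the strength of these results it retains. For open sets they obtain the upper bound $\atr$ and the lower bound $\aca$, which they raise to $\bS{1}{1}$-$\mathsf{AC}_0$ under $\bS{1}{1}$ induction. For larger pointclasses, upper bounds come from work of Tanaka. The Borel Galvin-Prikry theorem is equivalent to $\bP{1}{1}$ transfinite recursion, and its analytic extension to $\bS{1}{1}$ monotone induction \cite{Tan89}. The latter is equivalent to $\bS{0}{2}$ determinacy \cite{Tan91}.

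Laver's proof, however, needs pure decision for the iteration and not only for a single step. Here we study this form of the theorem. It recovers determinacy exactly, level by level, and open sets are enough to take it beyond $\pca{2}$.

\begin{definition}
An \emph{$n$-fold Laver tree} is a sequence $\bT=(T_0,\dots,T_{n-1})$, where $T_0$ is a Laver tree and, for $0<i<n$, $T_i$ is a continuous function from the body of $(T_0,\dots,T_{i-1})$ to the set of Laver trees. The \emph{body} of $\bT$ is
\[
[\bT]=\{(x_0,\dots,x_{n-1})\in\B^n : x_i\in[T_i(x_0,\dots,x_{i-1})]\text{ for all } i<n\}.
\]
\end{definition}

So $\bT$ is a condition in the $n$-step iteration of Laver forcing, with empty stems, whose $i$-th tree is read continuously from the earlier generic reals. See \cite{Zap08} for such presentations of iterations.

\begin{definition}
For a pointclass $\Gamma$, the principle $\mathsf{LL}^n_\Gamma$ states: ``for every $A\subseteq\B^n$ in $\Gamma$ there is an $n$-fold Laver tree $\bT$ with $[\bT]\subseteq A$ or $[\bT]\cap A=\emptyset$''.
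\end{definition}

The principle $\LL{1}$ is the open Laver Partition Theorem of \cite{MO}.

\subsection{Main results}

We write $\Det{j}$ for determinacy at level $j$ of the difference hierarchy over $\bS{0}{2}$.

\begin{theorem}\label{thm:main}
For every $n\geq 2$, the principle $\LL{n}$ is equivalent over $\rca$ to $\Det{n-1}$.
\end{theorem}

Already $\LL{2}$ is therefore equivalent to $\bS{0}{2}$ determinacy, and so to the analytic Galvin-Prikry theorem. Each $\Det{j}$ is provable in $\pca{2}$, and the scheme of all of them has the proof theoretic strength of $\pca{2}$ \cite{MT07,HM10}. The same now follows for the principles $\LL{n}$. The single sentence asserting all of them is stronger still.

\begin{theorem}\label{thm:all}
Over $\pca{2}$, the following are equivalent:
\begin{enumerate}
\item $\forall n\,\LL{n}$;
\item $\forall n\,\mathsf{LL}^n_{\bS{1}{1}}$;
\item $\forall j\,\Det{j}$;
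\item every $\Pi^1_3$ sentence provable in $\pca{2}$ is true;
\item Rabin's theorem on the decidability of the monadic second order theory of the binary tree, as formalized in \cite{KM16}.
\end{enumerate}
In particular $\forall n\,\LL{n}$ is provable in $\pca{3}$ but not in $\dca$.
\end{theorem}

The equivalence of (3), (4) and (5) is due to Ko{\l}odziejczyk and Michalewski \cite{KM16}; our contribution is the addition of (1) and (2). We know of no earlier Ramsey-type theorem for open sets that is unprovable in $\pca{2}$.

The lower bounds also apply to Mathias forcing. Let $\GP{n}$ be the strengthening of $\LL{n}$ in which every value of every $T_i$ must be the tree of increasing strings from some infinite set. For $n=1$ this is the open Galvin-Prikry theorem. Since $\GP{n}$ implies $\LL{n}$, we get the following.

\begin{corollary}
For $n\geq2$, $\GP{n}$ implies $\Det{n-1}$ over $\rca$. The sentence $\forall n\,\GP{n}$ is not provable in $\dca$.
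\end{corollary}

The proofs use intermediate principles $\LU(k,m)$. These say that a continuous family of parity games with $k$ priorities can be solved continuously on an $m$-fold Laver tree. The main step shows that $\LU(k,m+1)$ is equivalent to $\LU(k+1,m)$, and it gives the chain
\begin{equation}\label{eq:chain}
\LL{n}\leftrightarrow\LU(1,n-1)\leftrightarrow\LU(2,n-2)\leftrightarrow\dots\leftrightarrow\LU(n,0)\leftrightarrow\Det{n-1}.
\end{equation}
Section \ref{sec:upper} proves the implications from right to left, and Section \ref{sec:rm} those from left to right.

Several ingredients are borrowed. The game of Proposition \ref{prop:lastcoord} is the one relating Laver and Hechler trees in \cite{GRSS,Miller}. Proposition \ref{prop:add} merges a Banach-Mazur game with a given game, in the manner of Kechris's game formula \cite{Kec78}; compare Burgess's work on $R$-sets \cite{Bur83}. Replacing a witness by a bound for it and applying K\H{o}nig's Lemma is the method of \cite{Sol78,Tan89} and of \cite[Proposition 4.6]{MO}. A related use of compactness separates determinacy on Cantor space from determinacy on Baire space in \cite{NMT07}.

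\section{Preliminaries}

We reason in second order arithmetic, for which our reference is \cite{Simpson}. Finite objects are identified with their codes. We write $s\preceq t$ if $s$ is an initial segment of $t$, and $s\prec t$ if it is a proper one. The order $\leq$ on functions is pointwise. Open and closed sets are given by $\Sigma^0_1$ and $\Pi^0_1$ formulas with set parameters. A continuous function on a closed set is given by a Turing functional, with a fixed additional oracle, which is total on that set.

\emph{All lemmas and propositions are proved in $\aca$, with $j$, $k$ and $m$ as number variables.}

\subsection{Subsystems and determinacy}

We use the following facts from \cite{Simpson}.
\begin{enumerate}[(F1)]
\item In $\aca$, every $\Sigma^1_1$ formula defines the projection of a closed set (Lemma V.1.4).
\item In $\aca$, no $\Sigma^1_1$ formula defines the class of wellorders (Theorem V.1.9).
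\item Over $\rca$, open determinacy is equivalent to $\atr$ (Theorem V.8.7).
\item $\pca{1}$ follows from the statement that, for every sequence of trees, the set of indices of the illfounded ones exists (Lemma VI.1.1).
\item In $\pca{2}$, every set belongs to a countable coded $\beta_2$-model, that is, a coded $\omega$-model which is correct about $\Pi^1_2$ formulas with parameters from it (Theorems VII.6.9 and VII.7.4).
\end{enumerate}

Let $A_1\subseteq\dots\subseteq A_j$ be $\bS{0}{2}$ subsets of $\B$, and put $A_{j+1}=\B$. The \emph{index} of $f\in\B$ is the least $i$ with $f\in A_i$. The principle $\Det{j}$ asserts the determinacy of every Gale-Stewart game in which, for some such sequence, player I wins exactly the plays whose index has the parity of $j$.

\begin{theorem}[\cite{KM16}]\label{thm:km}
Statements (3), (4) and (5) of Theorem \ref{thm:all} are equivalent over $\pca{2}$. They are provable in $\pca{3}$ but not in $\dca$.
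\end{theorem}

\subsection{Parity games}

Our games have two players, Even and Odd, and the \emph{positions} are the strings $p\in\N^{<\N}$. A \emph{game} assigns a \emph{label} to each position. The label either declares $p$ \emph{terminal} and names a winner, or gives $p$ an \emph{owner} and a \emph{priority} in $\N$. A play starts at $\emp$, and the owner of the current position appends a number to it. The play ends if it reaches a terminal position. An infinite play is won by Even if the largest priority occurring infinitely often is even, and by Odd otherwise.

A \emph{$k$-game} is a game whose priorities lie in a specified interval of $k$ consecutive numbers. The choice of interval does not matter, since shifting it by one only exchanges the players. A strategy is a function from positions to numbers, hence an element of $\B$. When we describe a game by rules, the rules are decidable from the parameters, and the first player to break one loses at once. In particular a winning strategy never breaks a rule.

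\begin{lemma}\label{lem:parity}
For $j\geq1$, $\Det{j}$ holds if and only if every $(j+1)$-game is determined.
\end{lemma}
\begin{proof}
Given $A_1\subseteq\dots\subseteq A_j$, write $A_i$ as the set of functions having only finitely many initial segments in some set $R_i$. Give $p$ the priority $1+\max(\{0\}\cup\{i:p\in R_i\})$. As the sets $A_i$ increase, $f\in A_i$ if and only if the priorities along $f$ are eventually at most $i$. So the index of $f$ is the largest priority occurring infinitely often.

Conversely, take a game with priorities $1,\dots,j+1$. Insert dummy moves of priority $1$ so that the players alternate, starting with the player who has the parity of $j$. After a terminal position, continue forever with priority $1$ or $2$ according to its winner. Now let $A_i$ be the set of plays whose priorities are eventually at most $i$.
\end{proof}

\subsection{Uniformization on iterated trees}

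Let $T$ be a Laver tree and $s\in T$. The leftmost path through $T$ extending $s$ is computable from $T$. Moreover,
\begin{equation}\label{eq:fast}
\text{for every $g\in\B$ there is $x\in[T]$ with $s\prec x$ and $x(|s|+i)\geq g(i)$ for all $i$.}
\end{equation}
We write an $(m+1)$-fold tree as $(\bT,T)$, where $\bT$ is $m$-fold and $T$ is a continuous function on $[\bT]$. The body of the $0$-fold tree is the one-point space $\B^0$. Using leftmost paths, every point in the body of an initial part of an iterated tree extends to a point in the whole body. Hence bodies are nonempty, and $\LL{m+1}$ implies $\LL{m}$. We call $\bU$ a \emph{subtree} of $\bT$ if $[\bU]\subseteq[\bT]$.

\begin{lemma}\label{lem:subtree}
For every $m$-fold tree $\bT$ there is a homeomorphism $e\colon\B^m\to[\bT]$ which maps the body of each $m$-fold tree onto the body of a subtree of $\bT$.
\end{lemma}
\begin{proof}
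For a Laver tree $T$, let $e_T$ be the isomorphism from $\N^{<\N}$ onto $T$ which preserves the order of immediate successors, extended to paths. Define $e(\vec v)=\vec x$ by $x_i=e_{T_i(x_0,\dots,x_{i-1})}(v_i)$. Both $e$ and its inverse are computed one coordinate at a time, and they are total by arithmetical induction. The image of $[\bU]$ is the body of the tree whose $i$-th component at $(x_0,\dots,x_{i-1})$ is the image of $S_i(v_0,\dots,v_{i-1})$ under $e_{T_i(x_0,\dots,x_{i-1})}$.
\end{proof}

Consequently each principle we consider applies to data defined only on $[\bT]$, and then yields a subtree of $\bT$. We use this without further mention.

\begin{definition}
For $k\geq1$, the principle $\LU(k,m)$ states: ``for every continuous family $(G^{\vec u})_{\vec u\in\B^m}$ of $k$-games with a common interval of priorities, there are an $m$-fold tree $\bT$, a player $P$ and a continuous function $\vec u\mapsto\tau^{\vec u}$ on $[\bT]$ such that each $\tau^{\vec u}$ is a winning strategy for $P$ in $G^{\vec u}$''.

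The scheme $\Sel(m)$ states, for arithmetical $\varphi$: ``if $\bT$ is an $m$-fold tree and $\forall\vec u\in[\bT]\,\exists z\,\varphi(\vec u,z)$, then there are a subtree $\bU$ and a continuous function $z$ on $[\bU]$ with $\varphi(\vec u,z(\vec u))$ for all $\vec u\in[\bU]$''.
\end{definition}

Thus $\LU(k,0)$ says that all $k$-games are determined.

\begin{lemma}\label{lem:sel}
$\LU(k,m+1)$ implies $\LU(1,m)$, and $\LU(1,m)$ implies $\Sel(m)$.
\end{lemma}
\begin{proof}
For the first implication, regard a family indexed by $\B^m$ as a family which ignores an extra coordinate. Evaluate the resulting strategies at the leftmost path in that coordinate.

For the second, (F1) gives a closed set $C$ with $\varphi(\vec u,z)\leftrightarrow\exists w\,(\vec u,z,w)\in C$. Consider the $1$-game in which Even makes all the moves, plays $z$ and $w$ one entry at a time, and loses as soon as $(\vec u,z,w)$ is seen to be outside $C$. She wins all infinite plays. Odd has no winning strategy for any $\vec u\in[\bT]$. So $\LU(1,m)$ gives continuous winning strategies for Even on a subtree, and these compute $z$.
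\end{proof}

\section{Upper bounds}\label{sec:upper}

The last coordinate of an iterated tree comes from an open game.

\begin{proposition}\label{prop:lastcoord}
$\LU(1,m)$ implies $\LL{m+1}$.
\end{proposition}
\begin{proof}
Let $A\subseteq\B^{m+1}$ be open. In round $l$ of the game $G^{\vec u}$, Odd names a bound $b_l$ and Even names $x(l)\geq b_l$. Odd wins as soon as an $l$-step computation shows that $(\vec u,x)\in A$. Even wins all infinite plays. Let $\bT$, $P$ and $\tau^{\vec u}$ be given by $\LU(1,m)$. For $\vec u\in[\bT]$ we define a Laver tree $T(\vec u)$, attaching to each node $s$ a position consistent with $\tau^{\vec u}$ in which Even has played $s$.

If $P$ is Odd, the successors of $s$ are the strings $s\cat c$ such that $c$ is at least the bound named by $\tau^{\vec u}$. Once the game has ended we allow every $c$. Then $(\vec u,x)\in A$ for all $x\in[T(\vec u)]$.

If $P$ is Even, the successors of $s$ are the strings $s\cat c$ such that $\tau^{\vec u}$ answers $c$ to some bound $b\leq c$. We continue the attached position with the least such $b$. There are infinitely many such $c$, and $(\vec u,x)\notin A$ for all $x\in[T(\vec u)]$.

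In both cases $T(\vec u)$ is uniformly computable from $\vec u$ and $\tau^{\vec u}$, so $(\bT,T)$ is as required.
\end{proof}

Each further coordinate costs one priority.

\begin{proposition}\label{prop:add}
For $k\geq1$, $\LU(k+1,m)$ implies $\LU(k,m+1)$.
\end{proposition}
\begin{proof}
Let $(G^{\vec u,x})$ be a continuous family of games with priorities in $\{2,\dots,k+1\}$, where $\vec u\in\B^m$ and $x\in\B$. Everything below is uniformly computable in $\vec u$, which we omit from the notation. Say that a string $s$ \emph{determines} the label of $p$ if the computation of that label in $G^x$ halts within $|s|$ steps using only the information $s\prec x$.

\smallskip\noindent\emph{The game $H$.}
The players build a string $s$ and a position $p$ of $G$, both initially empty. A round consists of a phase of Even, a phase of Odd and a move in $G$.

During a phase of a player $P$, this player repeatedly says ``go'' or ``stop''. After ``go'', the opponent names a bound $b$, then $P$ names some $c\geq b$, and $c$ is appended to $s$. Saying ``stop'' ends the phase, and is allowed only if $s$ determines the label of $p$. After the two phases, if $p$ is terminal then $H$ ends with the same winner. Otherwise the owner of $p$ appends a number to $p$, and the next round begins.

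Positions in phases of Even have priority $1$, positions in phases of Odd have priority $2$, and the move in $G$ has the priority of $p$. Thus $H$ is a $(k+1)$-game. A player whose phase never ends loses. A play with infinitely many rounds has the same winner as the play of $G$ built in it, because the priorities of $G$ are at least $2$.

By $\LU(k+1,m)$ there are a tree $\bT$ and a player $W$ with continuous winning strategies in $H$ on $[\bT]$. Fix $\vec u\in[\bT]$, let $\tau$ be the corresponding strategy, and call the other player $L$. It suffices to compute from $\tau$ a Laver tree $T$, and from $\tau$ and any $x\in[T]$ a winning strategy for $W$ in $G^x$.

\smallskip\noindent\emph{The tree $T$.}
We describe a procedure which builds a branch of $T$ and specifies the immediate successors of each node it visits. It maintains finitely many positions of $H$ consistent with $\tau$, called \emph{simulations}. In each of them the string built so far is the current node $s$.

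A simulation is \emph{waiting} if $L$ is about to say ``go'' or ``stop'' in it. Its \emph{bound} is the answer of $\tau$ to ``go''. Let $b^*$ be the largest bound of a waiting simulation, or $0$ if there is none. The node $s$ is extended by steps of two kinds.
\begin{itemize}
\item In a \emph{free step}, the successors of $s$ are all the strings $s\cat c$ with $c\geq b^*$.
\item A \emph{guided step} serves one simulation in which $W$ has just said ``go''. The successors of $s$ are the strings $s\cat c$ such that, in this simulation, $\tau$ answers $c$ to some bound $b$ with $b^*\leq b\leq c$. The simulation is continued with the least such $b$, followed by $c$.
\end{itemize}
In both cases the set of successors is infinite and decidable. Every waiting simulation is continued with ``go'', its bound and $c$. This is legal because $c\geq b^*$, and the simulation is then waiting again.

To \emph{run} a simulation is to continue it according to $\tau$, taking a guided step whenever $W$ says ``go'', until a phase of $L$ begins or $H$ ends. Enumerate $\N^{<\N}$ as $t_0,t_1,\dots$ so that each string comes after its proper initial segments. Stage $j$ of the procedure tries to create a waiting simulation $h_{t_j}$.

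At stage $0$ we run the initial position of $H$ and call the result $h_{\emp}$. At a stage $j>0$, write $t_j=t\cat a$. If $h_t$ was created, let $p_t$ be its position in $G$, and do the following.
\begin{enumerate}
\item Take free steps until $s$ determines the label of $p_t$.
\item Make a copy of $h_t$, and let $L$ say ``stop'' in the copy. The original keeps waiting.
\item Run the copy. If $L$ has to make the move in $G$ at $p_t$, let him play $a$.
\item If $H$ has ended, discard the copy. Otherwise call it $h_{t_j}$.
\end{enumerate}
Finally, every stage ends with one free step.

The procedure does only finitely much work between consecutive steps, and its state at a node is determined by that node. So the nodes it can visit form a Laver tree $T$, computable from $\tau$.

\smallskip\noindent\emph{The strategies.}
Fix $x\in[T]$. Along $x$ every stage is completed. Indeed, the wait in (1) ends by continuity. Each run ends because otherwise $W$ would stay in one phase forever while following $\tau$.

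Between the beginnings of two consecutive phases of $L$ there is exactly one move in $G$. Hence $p_{\emp}=\emp$ and, when $p_t$ is defined and not terminal, $p_{t\cat a}$ is an immediate successor of $p_t$. If $L$ owns $p_t$, then $p_{t\cat a}=p_t\cat a$. All the labels used are those of $G^x$.

For a position $p$ of $G^x$, let $t(p)$ be obtained from $p$ by replacing the moves of $W$ by $0$. If $W$ owns $p$ and $p_{t(p)}=p$, let $\sigma^x(p)$ be the last entry of $p_{t(p)\cat0}$. Otherwise let $\sigma^x(p)=0$. This strategy is uniformly computable from $\tau$ and $x$. By induction, $p_{t(p)}=p$ for every position $p$ reached in a play consistent with $\sigma^x$.

Consider such a play. If it ends at a terminal position $p$, then the copy of $h_{t(p)}$ made for $t(p)\cat0$ ends $H$ with the winner of $p$. This winner must be $W$. If the play is infinite, consider the simulations $h_{t(p)}$, for $p$ along the play, at the moments of their creation. They extend one another and form a play of $H$ consistent with $\tau$. This play has infinitely many rounds and builds the given play of $G^x$, which is therefore won by $W$.
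\end{proof}

\section{The reverse mathematics of the iterated Laver partition theorem}\label{sec:rm}

\subsection{Open games}

We first use the last coordinate to bound witnesses for statements about the other coordinates. For $C\subseteq\B^m\times\B$ we write $C_{\vec u}$ for its section at $\vec u$.

\begin{lemma}\label{lem:bounds}
Assume $\LL{m+1}$, and let $\bT$ be an $m$-fold tree.
\begin{enumerate}[(a)]
\item For every closed $C\subseteq[\bT]\times\B$ there is a subtree $\bU$ of $\bT$ such that either $C_{\vec u}=\emptyset$ for all $\vec u\in[\bU]$, or there is a continuous function $y$ on $[\bU]$ such that each $C_{\vec u}$, for $\vec u\in[\bU]$, contains some $z\leq y(\vec u)$.
\item If $R(\vec u,i,t)$ is decidable from $\vec u\in[\bT]$ and a fixed parameter, then the function $\vec u\mapsto\{i:\exists t\,R(\vec u,i,t)\}$ is continuous on some subtree of $\bT$.
\item $\Sel(m)$ holds.
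\end{enumerate}
\end{lemma}
\begin{proof}
(a) The set $D=\{(\vec u,y):\exists z\leq y\ (\vec u,z)\in C\}$ is closed by K\H{o}nig's Lemma. Apply $\LL{m+1}$ to its complement to get a tree $(\bU,S)$. If the body is contained in $D$, let $y(\vec u)$ be the leftmost path through $S(\vec u)$. If it is disjoint from $D$, then $C_{\vec u}=\emptyset$ for all $\vec u\in[\bU]$ by \eqref{eq:fast}.

(b) Apply (a) to the closed set
\[
C=\{(\vec u,z):\forall i\,\forall t\,(R(\vec u,i,t)\to\exists t'\leq z(i)\ R(\vec u,i,t'))\}.
\]
Its sections are nonempty by arithmetical comprehension, so we obtain a continuous bound $y$. On the subtree, $\exists t\,R(\vec u,i,t)$ is equivalent to $\exists t\leq y(\vec u)(i)\ R(\vec u,i,t)$.

(c) By (F1) it suffices to select from a closed set $C$ with nonempty sections. Take a subtree and a continuous bound $y$ from (a). Let $Q(\vec u)$ be the set of strings which extend to some $z\in C_{\vec u}$ with $z\leq y(\vec u)$. By K\H{o}nig's Lemma, $Q(\vec u)$ is uniformly $\Pi^0_1$ in $\vec u$. By (b) it is a continuous function of $\vec u$ on a further subtree. It is a nonempty tree without leaves, and its leftmost path lies in $C_{\vec u}$.
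\end{proof}

\begin{lemma}\label{lem:pica}
$\LL{2}$ implies $\pca{1}$.
\end{lemma}
\begin{proof}
Let $(Q_i)_{i\in\N}$ be a sequence of trees. For $u\in\B$, let $F(u)$ be the set of $i$ such that $Q_i$ has no path $z\leq u$. By K\H{o}nig's Lemma this set is uniformly $\Sigma^0_1$ in $u$. By Lemma \ref{lem:bounds}(b), there is a Laver tree $S$ such that $F$ is computed on $[S]$ by a functional.

By \eqref{eq:fast}, $Q_i$ is illfounded if and only if $i\notin F(u)$ for some $u\in[S]$. This happens if and only if the functional answers ``$i\notin F(u)$'' on some node of $S$. The last condition is arithmetical, so (F4) applies.
\end{proof}

\begin{proposition}\label{prop:open}
For $m\geq1$, $\LL{m+1}$ implies $\LU(1,m)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:pica} we may use $\atr$. Let $(G^{\vec u})$ be a continuous family of $1$-games, say with Odd winning the infinite plays. The set of pairs $(\vec u,g)$ such that $g$ is a winning strategy for Odd in $G^{\vec u}$ is closed. By Lemma \ref{lem:bounds}(a) there is a tree $\bT$ such that Odd has a winning strategy either for all $\vec u\in[\bT]$ or for none. In the first case we are done by $\Sel(m)$.

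In the second case we find a single wellorder which witnesses Even's wins for all $\vec u\in[\bT]$. We adapt the pseudohierarchy proof of open determinacy \cite[Section V.8]{Simpson}. A \emph{ranking} of a game along a linear order $X$ is a family $(W_a)_{a\in X}$ of sets of positions such that, writing $W_{<a}=\bigcup_{b<_Xa}W_b$, we have $p\in W_a$ exactly when one of the following holds:
\begin{itemize}
\item $p$ is terminal and won by Even;
\item Even owns $p$, and some immediate successor of $p$ is in $W_{<a}$;
\item Odd owns $p$, and all immediate successors of $p$ are in $W_{<a}$.
\end{itemize}
Let $\psi(X)$ be the $\Sigma^1_1$ formula saying that $X$ is a linear order and that, for some $\vec u\in[\bT]$, there is a ranking of $G^{\vec u}$ along $X$ with $\emp\notin\bigcup_aW_a$.

No illfounded $X$ satisfies $\psi$. Indeed, given a descending sequence $a_0>_Xa_1>_X\cdots$ and such a ranking, Odd could keep the position of length $i$ outside $W_{a_i}$ for every $i$. This would be a winning strategy for him. So by (F2) there is a wellorder $X$ for which $\psi(X)$ fails.

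For each $\vec u\in[\bT]$, $\atr$ gives a ranking of $G^{\vec u}$ along $X$, and $\emp$ belongs to it. The rank of a position $p\in\bigcup_aW_a$ is the least $a$ with $p\in W_a$. Even has a strategy which, at each ranked position she owns, moves to a position of smaller rank. Any such strategy is winning, because $X$ is a wellorder. Being a pair consisting of such a ranking and such a strategy is an arithmetical property. So $\Sel(m)$ gives continuous winning strategies for Even on a subtree.
\end{proof}

\subsection{Removing a priority}

We now prove the converse of Proposition \ref{prop:add}. If Odd must keep his strategy below a given real, then a stay in the lowest priority can be replaced by a finite test. The main difficulty is to recover a strategy for Even from her strategies against these restricted opponents, and this is where continuity is used.

\begin{proposition}\label{prop:remove}
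For $k\geq1$, $\LU(k,m+1)$ implies $\LU(k+1,m)$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:sel} we may use $\LU(1,m)$ and $\Sel(m)$. Let $(G^{\vec u})_{\vec u\in\B^m}$ be a continuous family of games with priorities in $\{1,\dots,k+1\}$. Again all definitions are uniform in $\vec u$, and we usually write $G$ for $G^{\vec u}$.

A position is a \emph{checkpoint} if it is $\emp$, is terminal, or has priority at least $2$. An \emph{exit} from a nonterminal checkpoint $p$ is a checkpoint $q\succ p$ with no checkpoint strictly between $p$ and $q$. A play which passes through $p$ and never reaches an exit is won by Odd.

We view a string $\gamma$ as an initial segment of a strategy for Odd. It \emph{allows} the exit $q$ from $p$ if, for every position $r$ owned by Odd with $p\preceq r\prec q$, the value $\gamma(r)$ is defined and $r\cat\gamma(r)\preceq q$.

\smallskip\noindent\emph{The games $G_x$.}
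For $x\in\B$, the game $G_x$ moves from checkpoint to checkpoint, starting at $\emp$. At a terminal checkpoint it ends, with the same winner as $G$. At a nonterminal checkpoint $p$ the following round is played.
\begin{enumerate}
\item Odd names a number $j$.
\item Even names a number $l$.
\item Odd names a string $\gamma$ of length $l$ with $\gamma(i)\leq x(j+i)$ for all $i<l$.
\item Even names an exit $q$ from $p$ which is allowed by $\gamma$.
\end{enumerate}
The next checkpoint is $q$. The positions in this round have the priority of $p$, or priority $2$ if that is larger. Thus $G_x$ is a $k$-game. An infinite play of $G_x$ has the same winner as the play of $G$ passing through its checkpoints.

A \emph{history} is a finite sequence of complete rounds. The checkpoint of a history is the last exit named in it, or $\emp$ if it has no rounds.

Apply $\LU(k,m+1)$ to the family $(G^{\vec u}_x)$. We obtain a tree $(\bT,T)$, a player $P$ and continuous winning strategies $\tau^{\vec u,x}$ for $P$.

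\smallskip\noindent\emph{Case 1: $P$ is Odd.}
For $\vec u\in[\bT]$, let $x$ be the leftmost path through $T(\vec u)$ and let $\tau=\tau^{\vec u,x}$. Consider a legal history $h$ of $G_x$ which is consistent with $\tau$ and has a nonterminal checkpoint. Let $j_h$ be the next move of $\tau$, and let $\gamma^h_l$ be its subsequent answer to $l$.

The initial segments of the strings $\gamma^h_l$, for $l\in\N$, form an infinite tree bounded by the function $i\mapsto x(j_h+i)$. By K\H{o}nig's Lemma this tree has a path $g_h$. A sequence $(g_h)_h$ of such paths exists in $\aca$, and being such a sequence is arithmetical. By $\Sel(m)$ we may choose it continuously in $\vec u$ on a subtree of $\bT$.

Odd now plays $G$ while keeping a history $h$ whose checkpoint is the last checkpoint of the play. He follows $g_h$ until the play reaches an exit $q$. Some initial segment of $g_h$ then allows $q$, so some $\gamma^h_l$ allows $q$. He finds the least such $l$ and extends $h$ by the round $(j_h,l,\gamma^h_l,q)$.

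If at some point no further exit is reached, Odd wins. Otherwise the histories form a finite or infinite play of $G_x$ consistent with $\tau$, and it has the same winner as the play of $G$. So this strategy is winning. It is computed from $\vec u$, $\tau$ and $(g_h)_h$, and is therefore continuous on the subtree.

\smallskip\noindent\emph{Case 2: $P$ is Even.}
For $\vec u\in[\bT]$, write $T$ for $T(\vec u)$ and $\tau^x$ for $\tau^{\vec u,x}$. Say that a history $h$ is \emph{good for} $x\in[T]$ if it is legal in $G_x$ and consistent with $\tau^x$. This is decidable from $\vec u$ and $x$.

A \emph{state} is a pair $(s,h)$ with $s\in T$ such that either $h$ is empty, or a computation of at most $|s|$ steps, using only the information $s\prec x$, verifies that $h$ is good for $x$. The set of states is decidable from $\vec u$, and it has two properties:
\begin{enumerate}[(i)]
\item if $(s,h)$ is a state, then $h$ is good for every $x\in[T]$ extending $s$;
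\item if $h$ is good for $x\in[T]$, then $(s,h)$ is a state for all long enough $s\prec x$.
\end{enumerate}

Define an auxiliary game $K^{\vec u}$ as follows. Odd names a state $(s,h)$ whose history has a nonterminal checkpoint $p$. The players then play $G$ from $p$ until an exit $q$ is reached. At that point Even must name a state $(s',h')$ such that $s\prec s'$ and $h'$ extends $h$ by one round ending at $q$. She wins if she does so. Odd wins if she fails, or if no exit is reached. These games form a continuous family of $1$-games on $[\bT]$.

\begin{claim}
Odd has no winning strategy in $K^{\vec u}$.
\end{claim}

Suppose he has one. Let $(s,h)$ be its first move, let $p$ be the checkpoint of $h$, and let $g\in\B$ be the strategy it induces in $G$ from $p$ up to an exit. By \eqref{eq:fast} there is $x\in[T]$ extending $s$ with $x(|s|+i)\geq g(i)$ for all $i$. By (i), $h$ is good for $x$.

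Continue $h$ in $G_x$ as follows. Odd names $j=|s|$, and $\tau^x$ answers with some $l$. Odd names $g\upto l$, which is legal by the choice of $x$. Since $\tau^x$ is winning, it answers with an exit $q$ allowed by $g\upto l$. The resulting history $h'$ is good for $x$, so by (ii) there is a state $(s',h')$ with $s\prec s'\prec x$. Even now defeats Odd's strategy in $K^{\vec u}$ by steering the play to $q$ and naming $(s',h')$. This proves the claim.

\smallskip
Apply $\LU(1,m)$ to the family $(K^{\vec u})$. Since bodies are nonempty, the claim shows that we obtain continuous winning strategies $\rho^{\vec u}$ for Even on a subtree of $\bT$.

Even now plays $G$ while keeping a state, initially the pair of the empty string and the empty history. At each nonterminal checkpoint she starts a new play of $K^{\vec u}$, with the current state as Odd's first move, and follows $\rho^{\vec u}$. The play must reach an exit, and then $\rho^{\vec u}$ supplies her next state. This strategy is computed from $\vec u$ and $\rho^{\vec u}$, so it is continuous on the subtree.

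It remains to check that it wins. Suppose first that the play ends, with final state $(s,h)$. By (i), $h$ is a complete play of $G_x$ consistent with $\tau^x$ for any $x\in[T]$ extending $s$. So the terminal position is won by Even.

Otherwise Even produces states $(s_0,h_0),(s_1,h_1),\dots$ with $s_0\prec s_1\prec\cdots$. Then $x=\bigcup_is_i$ belongs to $[T]$, and by (i) every $h_i$ is good for $x$. So the histories form an infinite play of $G_x$ consistent with $\tau^x$. Even wins that play, and hence also the play of $G$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Both principles imply $\aca$ over $\rca$. For $\Det{n-1}$ this follows from (F3). The principle $\LL{n}$ implies $\LL{1}$, which implies $\aca$ by \cite[Lemma 4.1]{MO}.

In $\aca$ we have all the equivalences in \eqref{eq:chain}. The first is given by Propositions \ref{prop:lastcoord} and \ref{prop:open}, and the last by Lemma \ref{lem:parity}. Each of the others is given by Propositions \ref{prop:add} and \ref{prop:remove}.
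\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Clearly (2) implies (1). Conversely, (F1) and Lemma \ref{lem:bounds}(a) show that $\LL{n+1}$ implies $\mathsf{LL}^n_{\bS{1}{1}}$, with $n$ as a variable. By Theorem \ref{thm:km} and Lemma \ref{lem:parity}, it remains to show that (1) is equivalent to $\forall k\geq1\ \LU(k,0)$. Both are $\Pi^1_3$ sentences, since being an $n$-fold tree, being homogeneous for an open set and being a winning strategy are $\Pi^1_1$ conditions.

For variable $n$, the chain \eqref{eq:chain} requires an induction, which we carry out inside a $\beta_2$-model. Assume one of the two sentences, and fix an instance of the other. By (F5) there is a countable coded $\beta_2$-model $M$ containing this instance. Every true $\Pi^1_3$ sentence holds in $M$, so $M$ satisfies $\aca$ and the sentence we assumed. Like every coded $\omega$-model, $M$ satisfies induction for all formulas.

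Our lemmas and propositions were proved with $j$, $k$ and $m$ as variables. So induction in $M$ shows that \eqref{eq:chain} holds there for every $n\geq2$. The case $n=1$ of either sentence follows from the case $n=2$. Hence $M$ satisfies the other sentence, and our instance has a solution in $M$. This is a $\Sigma^1_2$ statement, so it is true.

The final assertion of the theorem now follows from Theorem \ref{thm:km}, because $\dca$ contains $\pca{2}$.
\end{proof}

\begin{remark}
Our reversal uses a second coordinate in Lemma \ref{lem:pica}, so it does not cover $n=1$. We also leave two questions open. Is $\GP{n}$ equivalent to $\LL{n}$ for $n\geq2$? Is the partition theorem for countable support iterations of arbitrary countable length equivalent to $\bD{0}{3}$ determinacy?
\end{remark}

\begin{thebibliography}{GRSS95}

\bibitem[Bur83]{Bur83} J.~P. Burgess, \emph{Classical hierarchies from a modern standpoint. Part II. $R$-sets}, Fund. Math. 115 (1983), 97--105.

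\bibitem[GRSS95]{GRSS} M.~Goldstern, M.~Repick\'y, S.~Shelah and O.~Spinas, \emph{On tree ideals}, Proc. Amer. Math. Soc. 123 (1995), 1573--1581.

\bibitem[HM10]{HM10} C.~Heinatsch and M.~M\"ollerfeld, \emph{The determinacy strength of $\Pi^1_2$-comprehension}, Ann. Pure Appl. Logic 161 (2010), 1462--1470.

\bibitem[Kec78]{Kec78} A.~S. Kechris, \emph{Forcing in analysis}, in Higher Set Theory, Lecture Notes in Math. 669, Springer, 1978, 277--302.

\bibitem[KM16]{KM16} L.~A. Ko{\l}odziejczyk and H.~Michalewski, \emph{How unprovable is Rabin's decidability theorem?}, Proceedings of LICS 2016; arXiv:1508.06780.

\bibitem[Lav76]{Laver76} R.~Laver, \emph{On the consistency of Borel's conjecture}, Acta Math. 137 (1976), 151--169.

\bibitem[Mil12]{Miller} A.~W. Miller, \emph{Hechler and Laver trees}, arXiv preprint, 2012.

\bibitem[MO26]{MO} A.~Marcone and G.~M. Osso, \emph{Computable aspects of the Laver Partition Theorem}, arXiv preprint, 2026.

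\bibitem[MT07]{MT07} M.~O. MedSalem and K.~Tanaka, \emph{$\Delta^0_3$-determinacy, comprehension and induction}, J. Symbolic Logic 72 (2007), 452--462.

\bibitem[NMT07]{NMT07} T.~Nemoto, M.~O. MedSalem and K.~Tanaka, \emph{Infinite games in the Cantor space and subsystems of second order arithmetic}, Math. Log. Q. 53 (2007), 226--236.

\bibitem[Sim09]{Simpson} S.~G. Simpson, \emph{Subsystems of Second Order Arithmetic}, second edition, Cambridge University Press, 2009.

\bibitem[Sol78]{Sol78} R.~M. Solovay, \emph{Hyperarithmetically encodable sets}, Trans. Amer. Math. Soc. 239 (1978), 99--122.

\bibitem[Tan89]{Tan89} K.~Tanaka, \emph{The Galvin-Prikry theorem and set existence axioms}, Ann. Pure Appl. Logic 42 (1989), 81--104.

\bibitem[Tan91]{Tan91} K.~Tanaka, \emph{Weak axioms of determinacy and subsystems of analysis II ($\Sigma^0_2$ games)}, Ann. Pure Appl. Logic 52 (1991), 181--193.

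\bibitem[Zap08]{Zap08} J.~Zapletal, \emph{Forcing Idealized}, Cambridge University Press, 2008.

\end{thebibliography}

\end{document}
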